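# Two-sided sum rules and the width of the dipole line of a spin-orbit coupled quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract** – The known sum rule for the dipole mode of a trapped spin-orbit coupled gas bounds the lowest frequency from above, but does not locate the dipole strength. We derive exact bounds on the mean period of the oscillation from both sides, and an upper bound on its variance. For repulsive interactions and low energy per particle we then prove that the dipole line is sharp, that it saturates the known bound, and that the spin polarizability is fixed by the band effective mass. These statements hold on average over a window of detunings, with explicit errors independent of the atom number. They apply to bosons and fermions and assume neither condensation nor mean-field theory. At fixed detuning we control the motion after a finite displacement and prove the softening at the critical Raman coupling.

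---

Raman spin-orbit coupling, available in both Bose [1] and Fermi [2] gases, removes the protection that Kohn's theorem [3] gives to the center-of-mass mode of a harmonic trap. The frequency of this mode was measured in [4] and falls well below the trap value $\omega_x$. Li, Martone and Stringari [5] traced the effect to the spin polarizability $\chi$. They proved that the lowest dipole frequency cannot exceed $\omega_x/\sqrt{1+k_0^2\chi}$, with $k_0$ the spin-orbit strength, and evaluated $\chi$ in mean-field theory. Equality was later obtained from Gross-Pitaevskii hydrodynamics, for a zero temperature condensate with spin-independent interactions [6]. The mode has also been studied with the Bogoliubov equations [7] and with the hydrodynamics of the normal gas [8]. For the many-body Hamiltonian itself, a recent review [9] still quotes only the one-sided bound. That bound leaves open whether the dipole strength forms a single line, and where the line lies.

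Here we answer these questions within the $N$-body problem. We first show that one further equilibrium average gives a two-sided bound on the mean period and a bound on the linewidth, Eqs. (10) and (11). We then prove that these bounds close at low energy per particle, Eqs. (20) and (21). This is our main result. It plays the role of Kohn's theorem and remains valid in the thermodynamic limit at fixed small density. Since it involves an average over the detuning, we complete it with two results at fixed detuning, Eqs. (30) and (31).

We consider $N$ spin $1/2$ bosons or fermions with ($\hbar=m=1$)

$$
H=\sum_i h_0(i)+W,\qquad h_0=\frac12\left[(p_x-k_0\sigma_z)^2+p_\perp^2\right]+\frac\Omega2\sigma_x+\frac\delta2\sigma_z+V_{\rm ext}. \tag{1}
$$

Here $k_0>0$, $\Omega>0$ is the Raman coupling, $\delta$ is the detuning, and $V_{\rm ext}=(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)/2$. The interaction $W=\sum_{i<j}U_{\sigma_i\sigma_j}(\mathbf r_i-\mathbf r_j)$ is diagonal in $\sigma_z$. We take bounded potentials instead of a pseudopotential, so that $H$ is self-adjoint with discrete spectrum. None of the constants below depends on their height or range. With $X=\sum_i x_i$, $P_x=\sum_i p_{x,i}$, $\boldsymbol\Sigma=\sum_i\boldsymbol\sigma_i$ and $\dot F=i[H,F]$, one has

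$$
\dot X=P_x-k_0\Sigma_z,\qquad \dot P_x=-\omega_x^2X,\qquad \dot\Sigma_z=\Omega\Sigma_y . \tag{2}
$$

Let $\pi_n$ be the canonical probabilities of the eigenstates at temperature $T\ge0$, with equal weights on the ground states if $T=0$. Averages of one-body operators, such as $\langle\sigma_x\rangle$, are taken per particle. The moments of a Hermitian operator $F$ are

$$
m_k(F)=\sum_{E_n>E_l}(\pi_l-\pi_n)(E_n-E_l)^k\,|F_{nl}|^2 ,\tag{3}
$$

and $\chi=2m_{-1}(\Sigma_z)/N$. We use the Kubo scalar product, which is real, symmetric and non-negative on Hermitian operators:

$$
(F,G)=\sum_{E_n\ne E_l}\frac{\pi_l-\pi_n}{E_n-E_l}F_{ln}G_{nl},\qquad (F,\dot G)=i\langle[F,G]\rangle .\tag{4}
$$

It satisfies $(F,F)=2m_{-1}(F)$ and $(\dot F,\dot F)=2m_1(F)$. Equations (2) and (4) give $(X,X)=N/\omega_x^2$, $(\dot X,\dot X)=N$ and $(\Sigma_z,\dot X)=0$, and therefore $(P_x,P_x)=N(1+k_0^2\chi)$. These are the sum rules of [5]:

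$$
m_{-1}(X)=\frac{N}{2\omega_x^2},\qquad m_{-3}(X)=\frac{N}{2\omega_x^4}\,(1+k_0^2\chi).\tag{5}
$$

The dipole line is the probability distribution $\nu$ that assigns to each frequency $\omega=E_n-E_l>0$ its share of $m_{-1}(X)$. In linear response, a cloud released from a displacement $x_0$ moves as $x_0\int\cos\omega t\,d\nu$. We characterize the line by its mean period $2\pi/\omega_D$ and by the relative variance $\mathcal V$ of the period:

$$
\frac1{\omega_D}=\int\frac{d\nu}{\omega}=\frac{m_{-2}(X)}{m_{-1}(X)},\qquad \mathcal V=\int\Big(\frac{\omega_D}{\omega}-1\Big)^2d\nu .\tag{6}
$$

Equation (5) then gives

$$
\mathcal V=\frac{\omega_D^2}{\omega_x^2}\,(1+k_0^2\chi)-1 .\tag{7}
$$

The estimate of [5] is thus a lower bound on $\omega_D$, reached only by a perfectly sharp line. An upper bound on $\omega_D$ will therefore control both the position and the width.

The additional input that we need is the energy-weighted sum rule of $\Sigma_y$,

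$$
K=\frac1N\langle[\Sigma_y,[H,\Sigma_y]]\rangle=-2\Omega\langle\sigma_x\rangle+2\langle(2k_0p_x-\delta)\sigma_z\rangle+K_W ,\tag{8}
$$

where $K_W=\langle[\Sigma_y,[W,\Sigma_y]]\rangle/N$ vanishes for spin-independent forces. For any real $b$ define

$$
\kappa=1+4k_0\langle\sigma_x\rangle b+Kb^2,\qquad \eta=-\frac{2\langle\sigma_x\rangle b^2\omega_x^2}{\Omega}.\tag{9}
$$

Then, for all $N$, $T$, $\delta$ and $W$,

$$
\frac{1}{1+k_0^2\chi}\le\frac{\omega_D^2}{\omega_x^2}\le\kappa\,(1+\eta),\tag{10}
$$

$$
\mathcal V\le\kappa\,(1+k_0^2\chi)(1+\eta)-1,\qquad\quad \kappa\,(1+k_0^2\chi)\ge1 .\tag{11}
$$

To prove these inequalities we apply the Schwarz inequality with a trial operator, in the spirit of [10]. We choose $Y=X-b\Sigma_y$, where the spin term removes the interband part of the position. Equations (2) and (4) give $(X,\Sigma_y)=0$ and $(\Sigma_y,\Sigma_y)=-2N\langle\sigma_x\rangle/\Omega$, so that $\eta\ge0$. They also give $(\dot\Sigma_y,\dot X)=-2Nk_0\langle\sigma_x\rangle$ and $(\dot\Sigma_y,\dot\Sigma_y)=NK$. Hence

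$$
(X,Y)=\frac N{\omega_x^2},\quad (Y,Y)=\frac{N(1+\eta)}{\omega_x^2},\quad(\dot Y,\dot Y)=N\kappa,\quad (P_x,\dot Y)=N.\tag{12}
$$

Two applications of the Schwarz inequality yield

$$
(X,Y)^2\le4m_{-2}(X)\,m_0(Y)\le 2m_{-2}(X)\sqrt{(Y,Y)(\dot Y,\dot Y)} ,\tag{13}
$$

which is the upper bound in (10). The bound on $\mathcal V$ follows from (7). The last inequality in (11) is $(P_x,\dot Y)^2\le(P_x,P_x)(\dot Y,\dot Y)$.

By Chebyshev's inequality, the frequencies with $|\omega_D/\omega-1|\ge\lambda$ carry at most a fraction $\mathcal V/\lambda^2$ of the dipole polarizability. Transitions far below $\omega_D$ are not excluded, but their weight is now bounded.

It is instructive to test (10) with the uniform mean-field input of [5] at $\delta=0$. The interaction energy per particle contains the term $G_2\langle\sigma_z\rangle^2$, so that $K_W=8G_2(\langle\sigma_x\rangle^2-\langle\sigma_z\rangle^2)$. The minimum of $\kappa$ over $b$ is $1-4k_0^2\langle\sigma_x\rangle^2/K$. In the spin-polarized phase II and in the single minimum phase III it equals

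$$
\kappa_{\rm II}=1-\frac{k_0^2\langle\sigma_x\rangle^2}{k_0^2-2G_2\langle\sigma_z\rangle^2},\qquad \kappa_{\rm III}=1-\frac{2k_0^2}{\Omega+4G_2}.\tag{14}
$$

These expressions coincide with the superfluid fractions obtained in [11] from the gap of the upper Bogoliubov branch, and were shown there to equal $1/(1+k_0^2\chi)$. With this input the two sides of (10) differ only by the small factor $1+\eta$.

We now show, without any mean-field input, that the bounds close. From here on the interaction is repulsive, with comparable strength in all spin channels:

$$
0\le U(\mathbf r)\le U_{\sigma\sigma'}(\mathbf r)\le(1+\gamma)\,U(\mathbf r)\tag{15}
$$

for some function $U$ and some $\gamma\ge0$. The lower single-particle band is

$$
\epsilon(p)=\tfrac12(p^2+k_0^2)-\tfrac12|\mathbf B(p)|,\qquad \mathbf B(p)=(\Omega,\,0,\,\delta-2k_0p).\tag{16}
$$

Let $p_0$ be a global minimum of $\epsilon$, and let $\Delta=|\mathbf B(p_0)|$ be the band gap there. The spin at the minimum points along $\mathbf n=-\mathbf B(p_0)/\Delta=(-\cos\theta,0,\sin\theta)$. The condition $\epsilon'(p_0)=0$ reads $p_0=k_0\sin\theta$, and it implies $\delta=-(\Delta-2k_0^2)\sin\theta$.

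For $\delta\neq0$ the global minimum has $p_0\delta<0$, because $\epsilon(p)<\epsilon(-p)$ whenever $p\delta<0$. It follows that $\Delta>2k_0^2$ for all parameters except on the segment $\delta=0$, $\Omega\le2k_0^2$, which we treat last. Away from this segment we define

$$
\rho=\sqrt{\frac{2k_0^2}{\Delta}}<1,\qquad \frac1{m^*}=\epsilon''(p_0)=1-\rho^2\cos^2\theta,\qquad\omega_*=\frac{\omega_x}{\sqrt{m^*}} .\tag{17}
$$

The small parameter is the energy per particle $e$, measured from the bottom of the band:

$$
e=\frac{\langle H\rangle}{N}-\epsilon(p_0),\qquad \zeta=\frac e\Delta\,\max\Big\{\frac1{1-\rho},\,\gamma\Big\}.\tag{18}
$$

At $T=0$ this parameter is controlled by a simple trial state. Take any spinless wave function, give every atom the momentum boost $p_0$, and align every spin with $\mathbf n$. This shows that, for every $\delta$, $e$ is at most the ground state energy per particle of a spinless gas with the same statistics and trap and with potential $(1+\gamma)U$.

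For bosons, a product wave function further bounds $e$ by the Gross-Pitaevskii energy with coupling $g=(1+\gamma)\int U\,d^3r$. Let $N\to\infty$ at fixed trap shape and fixed $N\omega_x\omega_y\omega_z$. That energy then tends to $\frac5{14}(15Ng\,\omega_x\omega_y\omega_z/4\pi)^{2/5}$, which is finite and vanishes at low density. At $T>0$, $e$ also includes the thermal energy.

Let $I=[\delta_1,\delta_2]$ be any interval of detunings if $\Omega>2k_0^2$, and any interval not containing $\delta=0$ otherwise. Denote by $M$ and $Z$ the suprema of $m^*$ and $\zeta$ on $I$, by $\Delta_I$ the minimum of $\Delta$, and set

$$
\Gamma=Z\left(26M^3+\frac{12Mk_0^2}{|I|}\right).\tag{19}
$$

Our main result is that, for all $N$ and $T$ and for both statistics,

$$
\frac1{|I|}\int_I d\delta\;\big|1+k_0^2\chi-m^*\big|\le\Gamma ,\tag{20}
$$

$$
\frac1{|I|}\int_I d\delta\int\Big(\frac{\omega_*}{\omega}-1\Big)^2d\nu\le\Gamma+\frac{\omega_x^2}{\Delta_I^2}.\tag{21}
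$$

The right-hand sides vanish with $e$ and $\omega_x$, and they do not involve $N$. In that limit, outside a vanishing fraction of $I$, the whole dipole strength collapses onto the frequency $\omega_x/\sqrt{1+k_0^2\chi}$, and this frequency tends to $\omega_*$. At a fixed distance from the excluded segment the window may shrink as well, provided $|I|\gg e$.

The proof starts from an energy estimate valid in any state of finite energy, stationary or not. The one-body density matrix defines a distribution of $p=p_x$ and, for each $p$, a Bloch vector $\mathbf s(p)$ with $|\mathbf s|\le1$. We denote averages over this distribution by a bar, and put $q=p-p_0$, $\mathbf u=\mathbf s-\mathbf n$ and $w=\langle W\rangle/N$. We expand $h_0$ around $p_0=k_0n_z$ and drop the trap and the transverse kinetic energy, which are non-negative. This gives

$$
e\ge A-k_0\overline{q\,u_z}+w,\qquad A=\overline{\tfrac12q^2+\tfrac\Delta2(1-\mathbf n\cdot\mathbf s)} .\tag{22}
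$$

Since $|\mathbf u|^2\le2(1-\mathbf n\cdot\mathbf s)$, we have $A\ge\overline{q^2/2+\Delta|\mathbf u|^2/4}\ge\sqrt{\Delta/2}\;\overline{|q||\mathbf u|}$. Therefore $(1-\rho)A+w\le e$, and

$$
k_0\overline{|q||\mathbf u|}\le\rho A,\qquad A+\gamma w\le\Delta\zeta,\qquad \alpha\equiv1-\mathbf n\cdot\bar{\mathbf s}\le2\zeta .\tag{23}
$$

The interaction also exerts a torque $r_W=i\langle[W,\Sigma_y]\rangle/N$. By (15), each pair potential is the scalar $(1+\gamma/2)U$ plus a spin matrix of norm at most $\gamma U/2$. A commutator with $\sigma_{y,i}+\sigma_{y,j}$ multiplies this norm by at most $4$. Since $\sum_{i<j}U(\mathbf r_i-\mathbf r_j)\le W$, we obtain

$$
|r_W|\le2\gamma w,\qquad |K_W|\le8\gamma w.\tag{24}
$$

We next write the exact equations of motion for $x=\langle X\rangle/N$ and $\bar s_y$. Let $\tau$ be the component of $\bar{\mathbf s}$ along $(\sin\theta,0,\cos\theta)$, so that $\bar s_x=-(1-\alpha)\cos\theta+\tau\sin\theta$ and $\bar s_z=(1-\alpha)\sin\theta+\tau\cos\theta$. Equation (2) and the precession of each spin around $\mathbf B(p)$ give

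$$
\dot x=\bar q-k_0\tau\cos\theta+k_0\alpha\sin\theta,\qquad \dot{\bar s}_y=-\Delta\tau+2k_0\bar q\cos\theta+r ,\tag{25}
$$

where $r=r_W-2k_0\overline{q\,u_x}$. By (23) and (24), $|r|\le2\Delta\zeta$.

From now on we fix $b=k_0\cos\theta/\Delta$. This choice eliminates $\tau$ from the equation for $y=x-b\bar s_y$:

$$
\dot y=\frac{\bar q}{m^*}+f,\qquad f=k_0\alpha\sin\theta-br,\qquad |f|\le3k_0\zeta .\tag{26}
$$

The last bound uses $|\sin\theta|+\cos\theta\le\sqrt2$. In equilibrium the time derivatives vanish, so that

$$
|\bar q|\le3k_0m^*\zeta,\qquad \tau=2b\bar q+r/\Delta .\tag{27}
$$

These deviations are linear in $e$, whereas the energy estimate alone would give only $\sqrt e$.

We can now evaluate $\kappa$. Equation (8) reads $K=-2\overline{\mathbf B\cdot\mathbf s}+K_W$, with $\overline{\mathbf B\cdot\mathbf s}=-\Delta(1-\alpha)-2k_0\bar q\sin\theta-2k_0\overline{q\,u_z}$. Substitution in (9) gives the identity

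$$
\kappa-\frac1{m^*}=\alpha\Big(1-\frac1{m^*}\Big)+4k_0b\sin\theta\,(\tau+b\bar q)+b^2\big(4k_0\overline{q\,u_z}+K_W\big).
$$

We have $k_0b\le\frac12\cos\theta$ and $b^2\Delta\le\frac12$. By (23), (24) and (27), the three terms are then bounded in modulus by $2\zeta$, $(\frac92m^*+2)\zeta$ and $4\zeta$. Their sum is at most $13m^*\zeta$, because $m^*\ge1$. Moreover $\eta\le2k_0^2\Omega\,\omega_x^2/\Delta^4\le\omega_x^2/\Delta^2$. Equations (10) and (11) thus imply, at every detuning in $I$,

$$
\frac{\omega_D^2}{\omega_*^2}\le\big(1+13m^{*2}\zeta\big)\Big(1+\frac{\omega_x^2}{\Delta^2}\Big),\qquad D\equiv1+k_0^2\chi-m^*\ge-13m^{*3}\zeta .\tag{28}
$$

It remains to bound $\chi$ from above. The energy does not do so at a given $\delta$, but the magnetization bounds the integral of $\chi$. Integrating over an external field for this purpose is a familiar device in statistical mechanics, see for example [12].

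At $T>0$ one has $-d\langle\sigma_z\rangle/d\delta\ge\chi/2$, since the isothermal response adds to $\chi$ a non-negative term from states of equal energy. At $T=0$ equality holds between level crossings. At a crossing $\langle\sigma_z\rangle$ jumps downward, because the ground state energy is concave in $\delta$. In addition, $\dot x=0$ gives $\bar q=k_0\langle\sigma_z\rangle-p_0$, and differentiation of $\epsilon'(p_0)=0$ gives $dp_0/d\delta=-(m^*-1)/(2k_0)$. Using (27) at the two ends of $I$, we find

$$
\int_I D\,d\delta\le2k_0\big[\bar q(\delta_1)-\bar q(\delta_2)\big]\le12k_0^2MZ .\tag{29}
$$

By (28), the negative part of $D$ is at most $13M^3Z$. The positive part $D_+$ therefore has mean value at most $13M^3Z+12k_0^2MZ/|I|$. Adding the two parts proves (20).

For (21), Eqs. (5) and (6) give

$$
\int\Big(\frac{\omega_*}{\omega}-1\Big)^2d\nu=\frac D{m^*}+2\Big(1-\frac{\omega_*}{\omega_D}\Big)\le D_++13M^2Z+\frac{\omega_x^2}{\Delta_I^2}.
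$$

The last step uses (28) and the inequality $[(1+a)(1+a')]^{-1/2}\ge1-(a+a')/2$, valid for $a,a'\ge0$. Averaging over $I$ proves (21).

No average over $\delta$ is needed if the displacement is finite, as it is in experiments. Translate the equilibrium state by $x_0$ and let it evolve with $H$. Let $\zeta_0$ be given by (18) with $e$ replaced by $e+\omega_x^2x_0^2/2$. Then, at every detuning with $\rho<1$ and for all $t\ge0$,

$$
\big|x(t)-x_0\cos\omega_*t\big|\le6k_0\zeta_0\,t+\frac{2k_0}{\Delta}\sqrt{\zeta_0}\,(1+\omega_*t).\tag{30}
$$

This includes the case $\delta=0$, $\Omega>2k_0^2$, where $\omega_*^2=\omega_x^2(1-2k_0^2/\Omega)$.

To derive (30), note that $x=\bar s_y=0$ in equilibrium, by (2). The translation therefore adds exactly $\omega_x^2x_0^2/2$ to $e$. Since energy is conserved, (23) and (26) hold at all times with $\zeta_0$ in place of $\zeta$. In particular $|\bar s_y|\le\sqrt{2\alpha}\le2\sqrt{\zeta_0}$. Equation (26) and $\dot{\bar q}=-\omega_x^2(y+b\bar s_y)$ describe a forced oscillator, whose solution is

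$$
y(t)=x_0\cos\omega_*t+\frac{\bar q(0)}{m^*\omega_*}\sin\omega_*t+\int_0^t\!dt'\big[f\cos\omega_*(t-t')-\omega_*b\,\bar s_y\sin\omega_*(t-t')\big].
$$

We bound $\bar q(0)$ by (27) and $f$ by (26). Together with $x=y+b\bar s_y$ and $b\le k_0/\Delta$, this gives (30). For $\omega_x^2x_0^2=2e$, a displacement comparable to the size of the cloud, the relative error per period is of order $\sqrt{e/\Delta}+\omega_x/\Delta$ at fixed $\rho$ and $\gamma$.

We finally turn to the segment $\delta=0$, $\Omega\le2k_0^2$. Here $\Delta=2k_0^2$, and the estimate (23) is lost. The upper bound on the frequency survives in the form

$$
\frac{\omega_D^2}{\omega_x^2}\le\Big(1-\frac{\Omega^2}{4k_0^4}+4\xi+\gamma\xi^2\Big)\Big(1+\frac{\omega_x^2}{4k_0^4}\Big),\qquad \xi=\frac{\sqrt{2e}}{k_0},\tag{31}
$$

whatever the phase of the gas.

To prove it, set $c=\Omega/(2k_0^2)\le1$, so that $b=c/(2k_0)$ and $\epsilon(p_0)=-k_0^2c^2/2$. Completing squares in the energy and using $1-s_z^2\ge s_x^2$ gives

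$$
\overline{(p-k_0s_z)^2}+k_0^2\,\overline{(s_x+c)^2}+2w\le k_0^2\xi^2 .
$$

Hence $v=\bar s_x+c$ satisfies $|v|\le\xi$, and $\overline{p\,s_z}/k_0\le\xi+1-\bar s_x^2$. By (24), $b^2K_W\le\gamma\xi^2$. Equation (9) then becomes

$$
\kappa=1+(2c-c^3)\bar s_x+c^2\,\frac{\overline{p\,s_z}}{k_0}+b^2K_W\le1-c^2+(2c+c^3)v-c^2v^2+c^2\xi+\gamma\xi^2 .
$$

The right-hand side is at most $1-c^2+4\xi+\gamma\xi^2$. Since $\eta\le\omega_x^2/\Delta^2$ still holds, (10) gives (31).

At $\Omega=2k_0^2$ the ratio $\omega_D/\omega_x$ therefore vanishes at least as fast as $(e/k_0^2)^{1/4}$. By (11), $1+k_0^2\chi\ge1/(4\xi+\gamma\xi^2)$, so the polarizability diverges as $e\to0$. The soft mode predicted in [5] from the mean-field polarizability is thus a property of the exact dilute gas, uniformly in $N$.

In conclusion, we have turned the one-sided dipole sum rule into a two-sided bound with a controlled linewidth. We have also shown that this bound closes in the many-body problem at low energy per particle. Three limitations remain. The sharpness of the line in strictly linear response is proved for most detunings, not for each one. On the segment $\delta=0$, $\Omega\le2k_0^2$, which contains the stripe phase, the energy yields only the upper bound (31). The constants in (19) are not optimized, so at present experimental densities the useful form is (10) and (11), evaluated with measured or computed values of $\chi$, $\langle\sigma_x\rangle$ and $K$.
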